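\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumerate}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\eps}{\epsilon}
\newcommand{\td}{\tilde}
\newcommand{\ov}{\mathrm{o}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]

\begin{document}
\title{What Regressions With Ranks Estimate Without Randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{lei2024} proved that, under random assignment, ordinary least squares (OLS) on outcome ranks estimates a weighted sum of rank average treatment effects (rank-ATEs). We determine what becomes of this theorem under selection on observables, allowing general treatments and tied outcomes. We study the minimax distance between the OLS estimand and all functions of subpopulation rank-ATEs. For a binary treatment with a linear propensity score, we compute this distance exactly. For every design, we determine it up to a universal constant, and it is zero if and only if the treatment is independent of the covariates. In particular, an earlier claim that OLS averages the conditional rank-ATEs of a binary treatment is false. We replace it by the exact range of the estimand given these effects. Finally, when the conditional mean of the treatment regressor is linear, we show that OLS estimates a convex average of rank-ATEs between treatment policies, per unit of treatment shifted.
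\end{abstract}

\section{Introduction}
Test scores and incomes are routinely converted to percentile ranks before they enter a regression \citep[e.g.][]{krueger1999,chetty2014}. \citet{lei2024} gave such regressions a causal meaning through the rank-ATE $\tau(F_1,F_0)$, the probability that a draw from $F_1$ exceeds an independent draw from $F_0$, minus one half. His main results (Theorems 3.1, 3.3 and 4.1 there) concern continuous outcomes and a treatment $W$ that is independent of the covariates and the potential outcomes. They show that the OLS coefficient of a regressor $h(W)$ converges to
\begin{equation}\label{eq:lei}
\frac{\E\left[\{h(W)-h(W')\}\,I(W>W')\,\tau(F_{Y(W)},F_{Y(W')})\right]}{\Var[h(W)]},
\end{equation}
where $W'$ is an independent copy of $W$. For a binary treatment and $h(w)=w$, this is the rank-ATE itself.

In observational studies, and in experiments whose assignment rates vary across strata, the treatment is random only given the covariates $X$. For a binary treatment, Theorem 3.4 of \citet{lei2024} states that the limit is then a weighted average of conditional rank-ATEs, in analogy with \citet{angrist1998}. That statement is incorrect, as Example \ref{ex:counter} shows. Confounded non-binary treatments, such as parental income, are not covered there.

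In this paper, we remove the randomization and continuity assumptions. We define the \emph{interpretation gap} $\Delta$ of a design as the smallest worst-case error with which the OLS estimand can be approximated by any function of the rank-ATEs of all covariate-defined subpopulations. Formula \eqref{eq:lei} gives $\Delta=0$ under randomization. Our results are as follows.
\begin{itemize}
\item (Binary treatments) If the propensity score $\pi(X)$ is linear, for instance in a saturated regression, then
\[\Delta=\frac{\E\left[|\pi(X)-\pi(X')|\,I(W=W')\right]}{4\,\E[\pi(X)(1-\pi(X))]},\]
where $(W',X')$ is an independent copy of $(W,X)$. The rank-ATE of the overlap population is an optimal approximation. We find its exact joint range with the estimand, and the largest gap compatible with strict overlap (Theorems \ref{thm:binary} and \ref{thm:overlap}).
\item (Conditional effects) In the same setting, we find the exact range of the estimand given the conditional rank-ATEs, for every covariate distribution (Theorem \ref{thm:conditional}). In a randomized experiment where treatment beats control with probability at least $q$ in every stratum, the pooled probability is at least $q/(2+\log(1/q))$, and this is sharp (Theorem \ref{thm:log}).
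\item (General treatments) For every design, $\Delta$ is within a universal factor of an explicit measure of dependence between $W$ and $X$ (Theorem \ref{thm:general}). In every design where they are dependent, the coefficient can be negative although each higher dose beats each lower dose in each subpopulation (Theorem \ref{thm:converse}).
\item (Policies) If $\E[h(W)\mid X]$ is linear, an exact convex-average formula holds once fixed doses are replaced by treatment policies (Theorem \ref{thm:policy}).
\end{itemize}

Related anomalies have been noticed before. \citet{brunner2018} showed that rank tests can behave paradoxically in unbalanced designs because pooled ranks depend on the cell sizes; this is the mechanism we quantify. \citet{chetverikov2023} observed that a rank-rank slope with covariates need not be a correlation, and \citet{chernozhukov2024} proposed conditional ranks as a remedy. The rank-ATE, studied as a causal parameter by \citet{mao2018} and \citet{fay2018}, is known to be able to disagree in sign with its individual-level analogue \citep{hand1992} and with the average of its conditional versions \citep{even2025}. To our knowledge, the sharp ranges and the converse given here are new.

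\subsection{Notation and preliminaries}
We observe $n$ i.i.d.\ units with outcome $Y_i\in\R$, treatment $W_i\in\mathcal W\subset\R$ and covariates $X_i\in\R^d$. Primes on random variables denote independent copies, and all sets and functions are Borel unless stated otherwise. Let $s(y,y')=\frac12\sgn(y-y')$. The mid-rank of $Y_i$ is $R_i=(n+1)/2+\sum_{j}s(Y_i,Y_j)$, which is the usual rank when there are no ties. The rank-OLS estimator $\hat\beta$ is the coefficient of $h_n(W_i)$ in the regression of $R_i/n$ on $(1,h_n(W_i),X_i)$. The function $h_n$ may depend on the data; the empirical CDF of the $W_i$ gives the rank-rank regression.

\begin{assumption}\label{as:selection}
$Y=Y(W)$, and $Y(w)=y(w,X,\xi)$ for a function $y$ and a variable $\xi$ independent of $(W,X)$.
\end{assumption}
\begin{assumption}\label{as:moments}
For a non-random function $h$, $n^{-1}\sum_i\{h_n(W_i)-h(W_i)\}^2=o_\P(1)$. The second moment matrix of $(1,h(W),X)$ is finite and nonsingular.
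\end{assumption}

Assumption \ref{as:selection} is selection on observables. We call the law of $(W,X)$, together with $h$, the \emph{design}. Let $F_{w,x}$ be the law of $y(w,x,\xi)$. We call $F=(F_{w,x})$ the \emph{outcome model}; it can be any Markov kernel. A model is \emph{continuous} if every $F_{w,x}$ is absolutely continuous. Our upper bounds hold for all models, and our sharpness proofs use only continuous ones.

Let $r=r(W,X)$ be the residual from the population regression of $h(W)$ on $(1,X)$, and let $\sigma^2=\E[r^2]>0$.
\begin{lemma}\label{lem:limit}
Under Assumptions \ref{as:selection} and \ref{as:moments}, as $n\to\infty$,
\begin{equation}\label{eq:beta}
\hat\beta\stackrel{p}{\rightarrow}\beta=\beta(F)\triangleq\frac{\E[r\,s(Y,Y')]}{\sigma^2}=\frac{\E[(r-r')\,s(Y,Y')]}{2\sigma^2}.
\end{equation}
\end{lemma}
Some results use the following condition, which is automatic for saturated covariates. For a binary treatment it is condition (a) of Lei's Theorem 3.4.
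\begin{assumption}\label{as:linear}
$\E[h(W)\mid X]$ is affine in $X$; equivalently, $\E[r\mid X]=0$.
\end{assumption}
All proofs are in Appendix \ref{app:proofs}.

\section{The interpretation gap: a distance to rank-ATEs}
For independent $Z_1\sim F_1$ and $Z_0\sim F_0$, let $\tau(F_1,F_0)=\E[s(Z_1,Z_0)]$. This is the rank-ATE with ties counted as one half. It is anti-symmetric and affine in each argument. A \emph{subpopulation} is any probability measure $\mu$ on $\R^d$. Its potential outcome distributions and rank-ATEs are
\[F_w^\mu=\int F_{w,x}\,\mu(dx),\qquad \tau_\mu(w,w')=\tau(F_w^\mu,F_{w'}^\mu).\]
The point mass at $x$ gives the conditional rank-ATE $\tau_x$, and the law $P$ of $X$ gives the population rank-ATE $\tau_P$. Let $\boldsymbol\tau(F)$ be the collection of $\tau_\mu(w,w')$ over all $\mu,w,w'$. The interpretation gap of a design is
\begin{equation}\label{eq:Delta}
\Delta=\inf_{\Theta}\sup_F\left|\beta(F)-\Theta(\boldsymbol\tau(F))\right|
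=\frac12\sup\left\{|\beta(F)-\beta(\td F)|:\boldsymbol\tau(F)=\boldsymbol\tau(\td F)\right\}.
\end{equation}
The infimum is over arbitrary real functions $\Theta$, which may depend on the design. The equality holds because the best $\Theta$ is the midrange of $\beta$ on each level set of $\boldsymbol\tau$. If $\Delta>0$, no formula in terms of subpopulation rank-ATEs describes the estimand, even with negative weights.

\begin{example}\label{ex:random}
If $W$ is independent of $X$, then $r=h(W)-\E[h(W)]$ and $\E[s(Y,Y')\mid W,W']=\tau_P(W,W')$. So \eqref{eq:beta} reduces to \eqref{eq:lei}, and $\Delta=0$.
\end{example}

\begin{example}\label{ex:counter}
Let $W$ and $X$ be independent fair coins, $h(w)=w$, and $\cU_j$ the uniform law on $(j,j+1)$. Take
\[F_{1,0}=\cU_3,\quad F_{0,0}=\tfrac23\cU_2+\tfrac13\cU_6,\qquad F_{1,1}=\tfrac13\cU_1+\tfrac23\cU_5,\quad F_{0,1}=\cU_4.\]
Treatment beats control with probability $2/3$ within each stratum, so both conditional rank-ATEs are $1/6$. Across strata the probabilities are $0$ and $4/9$, so
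\[\beta=\tau_P(1,0)=\tfrac14\left(\tfrac23+\tfrac23+\tfrac49\right)-\tfrac12=-\tfrac1{18}.\]
\end{example}

The covariates in Example \ref{ex:counter} are saturated, so Theorem 3.4 of \citet{lei2024} would give $\beta=1/6$. Its proof equates $\E[F_Y(Y(1))-F_Y(Y(0))\mid X=x]$ with $\tau_x(1,0)$. This would be justified if the law $F_Y$ of $Y$ were a mixture of $F_{1,x}$ and $F_{0,x}$, but $F_Y$ also involves the other strata.

\section{Sharp bounds with a binary treatment}\label{sec:binary}
In this section $\mathcal W=\{0,1\}$, $h(w)=w$, and Assumptions \ref{as:selection}--\ref{as:linear} hold. Write $\pi=\pi(X)=\P(W=1\mid X)$ and $\pi'=\pi(X')$. Then $r=W-\pi$ and $\sigma^2=\E[\pi(1-\pi)]$.

\subsection{Rank-OLS and the rank-ATE of the overlap population}
The overlap population \citep{li2018} is $\mu_\ov(dx)=\sigma^{-2}\pi(x)(1-\pi(x))P(dx)$. Let $\tau_\ov=\tau_{\mu_\ov}(1,0)$.

\begin{theorem}\label{thm:binary}
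For every design,
\begin{equation}\label{eq:binary}
\Delta=\frac{\E\left[|\pi-\pi'|\,\{\pi\pi'+(1-\pi)(1-\pi')\}\right]}{4\,\E[\pi(1-\pi)]}.
\end{equation}
Moreover, as the outcome model varies, the closure of the set of pairs $(\tau_\ov,\beta)$ is the parallelogram
\[|\tau_\ov|\le\tfrac12,\qquad|\beta-\tau_\ov|\le\Delta.\]
\end{theorem}

When $\pi$ is constant, the parallelogram collapses to Lei's identity $\beta=\tau_P(1,0)$. Otherwise $\Delta>0$. The sign of $\beta$ determines that of $\tau_\ov$ if $|\beta|>\Delta$, and does not if $|\beta|<\Delta$. For instance, two equally large strata with assignment rates $0.3$ and $0.7$ give $\Delta=0.1$, or ten percentile points. A uniformly distributed propensity score gives $\Delta=0.2$.

The next result needs only a bound on the propensity score.
\begin{theorem}\label{thm:overlap}
Let $c\in(0,1/2)$ and $\rho=1-2c$. The maximum of $\Delta$ over designs with $\pi\in[c,1-c]$ is attained and equals
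\[\frac{\rho}{2+2\sqrt{(1-\rho^2)(1+\rho\arctan\rho)}}.\]
\end{theorem}
This is about $0.127$ for $c=0.25$ and $0.229$ for $c=0.1$, and it tends to $1/2$ as $c\to0$.

\subsection{Rank-OLS and the conditional rank-ATEs}
We now fix the function $t(x)=\tau_x(1,0)$ and ask which values of $\beta$ are possible. Given functions $a,b:\R^d\to[0,1]$, mark each treated unit with probability $a(X)$ and each control unit with probability $b(X)$. Let $M=r$ for an unmarked unit. For a marked unit, let $M$ be the mean residual of marked units with the same covariates,
\begin{equation}\label{eq:M}
M=\frac{\pi(1-\pi)\{a(X)-b(X)\}}{\pi a(X)+(1-\pi)b(X)},
\end{equation}
where $0/0=0$. For $q:\R^d\to[0,1]$, define
\[\Gamma(q)=\sup_{a,b:\ ab=q}\frac{\E\left[|M-M'|\,I(X\ne X')\right]}{4\sigma^2},\qquad
\beta_0=\frac{\E\left[\pi(1-\pi)\,t(X)\,I(X=X')\right]}{\sigma^2}.\]
The supremum involves one free number per covariate value and no outcome distributions. If $X$ has no atoms, then $\beta_0=0$.

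\begin{theorem}\label{thm:conditional}
Fix a design and a function $t:\R^d\to[-1/2,1/2]$. The closure of the set of values of $\beta$ over outcome models with $\tau_x(1,0)=t(x)$ for all $x$ is
\[\left[\,\beta_0-\Gamma(\tfrac12+t),\ \ \beta_0+\Gamma(\tfrac12-t)\,\right].\]
\end{theorem}

Under random assignment, this yields an inequality between conditional and pooled comparisons.
\begin{theorem}\label{thm:log}
Let $\pi$ be constant and $q\in(0,1]$. If $t(X)\ge q-1/2$ almost surely, then
\[\beta=\tau_P(1,0)\ge\frac{q}{2+\log(1/q)}-\frac12.\]
If $X$ has no atoms, the right-hand side is the infimum of $\beta$ over models with $t\equiv q-1/2$.
\end{theorem}
The bound is negative for every $q<1$. So treatment can win $99\%$ of the comparisons in every stratum of a randomized experiment while the coefficient is negative. If all conditional rank-ATEs are zero, the sharp bound is $|\beta|\le 1/2-1/(4+2\log2)\approx0.314$.

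\section{General treatments under confounded assignments}
\subsection{The size of the interpretation gap}
Let $\cS$ be the class of functions $S(w,x)=I(f(w)>g(x))$, where $f$ and $g$ are real functions. For bounded $S$ and $j=0,1$, let
\[e_j(S)=\E\left[r^j\{S(W,X)-S(W,X')\}\right],\qquad \gamma_j=\sup_{S\in\cS}|e_j(S)|,\]
where $r^0=1$. Thus $\gamma_0$ is the largest change in the probability of an event $\{f(W)>g(X)\}$ caused by making $W$ and $X$ independent. Define
\[\delta=\frac{\gamma_1+\kappa\gamma_0}{\sigma^2},\qquad\text{where }\kappa=\E\big|\E[r\mid W]\big|.\]
This depends on the design alone. Let $\tau_{\{x,x'\}}$ be the rank-ATE of the subpopulation that puts mass $1/2$ on each of $x$ and $x'$, and set
\begin{equation}\label{eq:surrogate}
\beta^\dagger=\frac{1}{\sigma^2}\E\left[r\cdot\left(4\tau_{\{X,X'\}}-\tau_X-\tau_{X'}-\tau_P\right)(W,W')\right].
\end{equation}

\begin{theorem}\label{thm:general}
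Under Assumptions \ref{as:selection} and \ref{as:moments}:
\begin{enumerate}[(a)]
\item $|\beta-\beta^\dagger|\le\delta$ for every outcome model, and $\delta/600\le\Delta\le\delta$;
\item $\delta=0$ if and only if $W$ is independent of $X$, in which case $\beta^\dagger$ equals \eqref{eq:lei};
\item if Assumption \ref{as:linear} holds and $0\le h\le1$, then $\gamma_0/300\le\Delta\le5\gamma_0/\sigma^2$.
\end{enumerate}
\end{theorem}
Lei's theorem is the case $\delta=0$. The bound on $h$ in part (c) holds for the rank-rank regression. When $\delta>0$, even the sign of the coefficient is unreliable.

\begin{theorem}\label{thm:converse}
Under Assumptions \ref{as:selection} and \ref{as:moments}, suppose $W$ is not independent of $X$. Then there is a continuous outcome model with $\beta<0$ and $\tau_\mu(w,w')>0$ for all $\mu$ and all $w>w'$.
\end{theorem}
For nondecreasing $h$, \eqref{eq:lei} rules out such a model under independence. So independence is necessary and sufficient for this sign guarantee.

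\subsection{An exact interpretation through policies}
The preceding results compare fixed doses. An identity is available if we compare policies instead. For $z\in\R$, let
\[r_z=r_z(W,X)=I(h(W)>z)-\P(h(W)>z\mid X),\qquad\omega(z)=\E[r_z\,h(W)].\]
The policy $(z,\eps)$ gives a unit with covariates $x$ a dose drawn from $\{1+\eps r_z(w,x)\}\,\P(W\in dw\mid X=x)$. It is \emph{admissible} if $1+\eps r_z\ge0$ almost surely, which always holds for $|\eps|\le1$. Raising $\eps$ moves units from doses with $h(w)\le z$ to doses with $h(w)>z$. Let $G_{z,\eps}$ be the outcome distribution of the whole population under this policy, and let $m_{z,\eps}$ be the mean of $h$ under it.

\begin{theorem}\label{thm:policy}
Under Assumptions \ref{as:selection}--\ref{as:linear}, $\omega/\sigma^2$ is a probability density on $\R$. For any admissible $\eps>\eps'$, which may depend on $z$,
\[\hat\beta\stackrel{p}{\rightarrow}\int_{\{\omega>0\}}\frac{\tau(G_{z,\eps},G_{z,\eps'})}{m_{z,\eps}-m_{z,\eps'}}\cdot\frac{\omega(z)}{\sigma^2}\,dz.\]
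\end{theorem}

\begin{example}
For a binary treatment with $h(w)=w$, take $\eps=1$ and $\eps'=-1$. Then $\beta$ is the rank-ATE between treating with probability $1-(1-\pi(x))^2$ and treating with probability $\pi(x)^2$, divided by the difference in the shares treated. If $\pi$ is constant, $\eps=1/\pi$ and $\eps'=-1/(1-\pi)$ are admissible. These policies treat everyone and no one, and we recover $\beta=\tau_P(1,0)$.
\end{example}

The weights $\omega$ are those of \citet{yitzhaki1996} and \citet{angrist1999}. For mean outcomes, \citet{zhou2022} interpret the overlap-weighted effect as a per capita effect of an infinitesimal version of the incremental intervention of \citet{kennedy2019}. Theorem \ref{thm:policy} is a rank counterpart for finite shifts. It rests on Lei's partial additivity: the observed outcome distribution lies on the line through the two distributions being compared.

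\section{Weighting and instrumental variables}
The argument behind Theorem \ref{thm:binary} covers other methods for a binary treatment. If $0<\pi<1$, inverse probability weighting (IPW) applied to ranks has the estimand
\[\beta_{\mathrm{IPW}}=\tau(F_1^P,F_Y)-\tau(F_0^P,F_Y).\]
For two-stage least squares (2SLS), suppose a binary instrument is independent of the potential treatments and outcomes, affects $Y$ only through $W$, and creates no defiers \citep{imbens1994}. Let $p_{\mathrm c}>0$ be the share of compliers and $F_w^{\mathrm c}$ the law of $Y(w)$ among them. For continuous outcomes, Theorem 5.1 of \citet{lei2024} shows that 2SLS on ranks converges to
\[\beta_{\mathrm{2SLS}}=\tau(F_1^{\mathrm c},F_Y)-\tau(F_0^{\mathrm c},F_Y).\]
This can differ from the complier effect $\tau_{\mathrm c}=\tau(F_1^{\mathrm c},F_0^{\mathrm c})$, which is also studied by \citet{mao2024}.

\begin{theorem}\label{thm:other}
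\begin{enumerate}[(a)]
\item Under Assumption \ref{as:selection}, fix a law of $(W,X)$ with $0<\pi<1$. The closure of the set of pairs $(\tau_P(1,0),\beta_{\mathrm{IPW}})$ is $\{(u,v):|u|\le1/2,\ |v-u|\le\E|\pi-\pi'|/2\}$.
\item Fix the law of the instrument and the shares of the compliance types. The closure of the set of pairs $(\tau_{\mathrm c},\beta_{\mathrm{2SLS}})$ is $\{(u,v):|u|\le1/2,\ |v-u|\le(1-p_{\mathrm c})/2\}$.
\end{enumerate}
\end{theorem}

\section{Summary and discussion}
Under selection on observables, rank-OLS is determined by fixed-dose rank-ATEs exactly when the treatment is independent of the covariates. In the setting of Section \ref{sec:binary}, the gap \eqref{eq:binary} can be computed before any outcome is seen. It can also be removed by changing the reference distribution, as \citet{lei2024} does for compliers. Weighting units by $|W-\pi(X)|$ when ranking replaces $F_Y$ by $\bar F=(F_1^{\mu_\ov}+F_0^{\mu_\ov})/2$, and $\tau(F_1^{\mu_\ov},\bar F)-\tau(F_0^{\mu_\ov},\bar F)=\tau_\ov$.

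Our bounds are worst cases over outcome models, and the discrepancy in a given application may be much smaller. Two questions remain open. Outside the setting of Section \ref{sec:binary}, we determine $\Delta$ only up to the factor $600$, which we have not optimized. We also have no analogue of Theorem \ref{thm:conditional} for non-binary treatments.

\appendix
\section{Proofs}\label{app:proofs}
Throughout, $V$ is uniform on $(0,1)$ and independent of everything else.

\begin{proof}[\textbf{Proof of Lemma \ref{lem:limit}}]
Let $U(y)=\E[s(y,Y)]=\{F_Y(y)+F_Y(y-)-1\}/2$. By the Glivenko--Cantelli theorem, $\max_i|R_i/n-1/2-U(Y_i)|\to0$. By Assumption \ref{as:moments} and the Cauchy--Schwarz inequality, replacing $R_i/n$ by $1/2+U(Y_i)$ and $h_n$ by $h$ changes each sample moment in the normal equations by $o_\P(1)$. The law of large numbers and the Frisch--Waugh--Lovell theorem give the limit $\E[rU(Y)]/\sigma^2$. The second form in \eqref{eq:beta} follows from the anti-symmetry of $s$.
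\end{proof}

\subsection{Proofs for the joint ranges}
\begin{lemma}\label{lem:cycle}
Let $W$ be binary and let Assumption \ref{as:selection} hold. For $w=0,1$, let $u_w\ge0$ satisfy $\E[I(W=w)u_w(X)]=1$, and let $H_w(y)=\E[I(W=w)u_w(X)I(Y\le y)]$. Define
\[\theta=\tau(H_1,F_Y)-\tau(H_0,F_Y),\qquad D=\tfrac14\E\left[|u_W(X)-u_W(X')|\,I(W=W')\right].\]
Then $|\theta-\tau(H_1,H_0)|\le D$. Conversely, for $|t|\le1/2$ and $e\in(-D,D)\cup\{0\}$, some continuous model has $\tau(H_1,H_0)=t$ and $\theta=t+e$. For $t=1/2$, it can be chosen with every $F_{w,x}$ concentrated on $(2w,2w+2)$.
\end{lemma}
\begin{proof}
Take three independent units and let $C=s(Y_1,Y_2)+s(Y_2,Y_3)+s(Y_3,Y_1)$. It changes sign when two units are exchanged. It is zero if two outcomes are tied, and otherwise equals $\pm1/2$ according to their cyclic order. (The bound $|C|\le1/2$ is classical in the study of nontransitive comparisons; see \citealp{trybula1961}.) With $A_i=W_iu_1(X_i)$ and $B_i=(1-W_i)u_0(X_i)$,
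\[\theta-\tau(H_1,H_0)=\tau(H_1,F_Y)+\tau(F_Y,H_0)+\tau(H_0,H_1)=\E[A_1B_3C].\]
Insert $1=W_2+(1-W_2)$. Average the first resulting term over the exchange of units $1$ and $2$, and the second over the exchange of units $2$ and $3$:
\begin{align}
\theta-\tau(H_1,H_0)&=\tfrac12\E\left[W_1W_2\{u_1(X_1)-u_1(X_2)\}B_3\,C\right]\nonumber\\
&\quad+\tfrac12\E\left[A_1(1-W_2)(1-W_3)\{u_0(X_3)-u_0(X_2)\}\,C\right].\label{eq:cycle}
\end{align}
Since $|C|\le1/2$ and $\E A_1=\E B_3=1$, the bound follows.

For the converse, take $\lambda\in[-1,1]$, $\eta\in(0,1)$ and
\[Y(w)=2w+\frac12+\lambda(2w-1)\frac{u_w(X)}{2+2u_w(X)}+\eta V\in(2w,2w+2).\]
Then $\tau(H_1,H_0)=1/2$. In \eqref{eq:cycle}, $C=s(Y_1,Y_2)$ wherever the first integrand is nonzero, and $C=s(Y_2,Y_3)$ wherever the second is. For $\lambda=\pm1$, dominated convergence shows that \eqref{eq:cycle} tends to $\pm D$ as $\eta\to0$. For fixed $\eta$ it is continuous in $\lambda$, because ties have probability zero. Hence it equals $e$ for some $(\lambda,\eta)$.

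Now replace each $Y(w)$ by $(Y(w)+z)\bmod4$, where $z\in[0,2]$. This preserves cyclic order and hence \eqref{eq:cycle}. Meanwhile $\tau(H_1,H_0)$ moves continuously from $1/2$ at $z=0$ to $-1/2$ at $z=2$, so it takes the value $t$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:binary}}]
Apply Lemma \ref{lem:cycle} with $u_1=(1-\pi)/\sigma^2$ and $u_0=\pi/\sigma^2$. Then $H_w=F_w^{\mu_\ov}$, and $D$ is the right-hand side of \eqref{eq:binary}. Since $r/\sigma^2=Wu_1-(1-W)u_0$, we have $\theta=\beta$. This gives the parallelogram with half-width $D$, and the choice $\Theta=\tau_\ov$ gives $\Delta\le D$. The models of Lemma \ref{lem:cycle} for $t=1/2$ all have $\tau_\mu(1,0)=1/2$ for every $\mu$, so they share the same $\boldsymbol\tau$. Their values of $\beta$ fill $(1/2-D,1/2+D)$. By \eqref{eq:Delta}, $\Delta\ge D$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:overlap}}]
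Let $L=\log((1-c)/c)$, so that $\rho=\tanh(L/2)$. Let $Z\in[-L,L]$ have the law of $\log(\pi/(1-\pi))$ under $\mu_\ov$. Every nondegenerate law on $[-L,L]$ arises in this way: undo the overlap weighting and take $X=\pi$. We have $\sigma^{-2}=2+2\E\cosh Z$. Changing measure in \eqref{eq:binary} gives
\[\Delta=\frac{\sigma^2}{4}\E\left[|e^Z-e^{Z'}|+|e^{-Z}-e^{-Z'}|\right]=\frac{\E|\sinh Z-\sinh Z'|}{4(1+\E\cosh Z)}.\]
Write the CDF of $Z$ as $1/2+k(z)$. With integrals over $[-L,L]$,
\[\E|\sinh Z-\sinh Z'|=2\int\left(\tfrac14-k^2\right)\cosh z\,dz,\qquad\E\cosh Z=\cosh L-\int k\sinh z\,dz.\]
Also $\sinh L=2\rho/(1-\rho^2)$, $1+\cosh L=2/(1-\rho^2)$, and $\int\sinh z\tanh z\,dz=2\sinh L-4\arctan\rho$. Put $A=\rho-(1-\rho^2)\arctan\rho$. Completing the square, for any $\lambda$,
\[2(1+\E\cosh Z)(\Delta-\lambda)=\frac{4A\lambda^2-4\lambda+\rho}{1-\rho^2}-\int(k-\lambda\tanh z)^2\cosh z\,dz.\]
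The first term on the right vanishes at $\lambda=\rho/(2+2\sqrt{1-A\rho})$. This is the stated value, since $1-A\rho=(1-\rho^2)(1+\rho\arctan\rho)$. Thus $\Delta\le\lambda$, with equality if $k(z)=\lambda\tanh z$ on $[-L,L)$. As $0<\lambda<1/2$, this $k$ defines a distribution, with atoms at $\pm L$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:other}}]
For (a), apply Lemma \ref{lem:cycle} with $u_1=1/\pi$ and $u_0=1/(1-\pi)$. Then $H_w=F_w^P$, and each treatment arm contributes $\E|\pi-\pi'|/4$ to $D$.

For (b), let $X$ encode the compliance type. Given $X$, the treatment is a function of the instrument, so Assumption \ref{as:selection} holds. Every outcome model is compatible with the instrument assumptions. Take $u_w(X)=I(\text{complier})/\P(W=w,\text{complier})$. Then $H_w=F_w^{\mathrm c}$, and arm $w$ contributes $\P(W=w,\text{non-complier})/2$ to $D$. So $D=(1-p_{\mathrm c})/2$.
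\end{proof}

\subsection{Proofs for conditional rank-ATEs}
The following lemma reduces each stratum to three groups of units. Its reduction to two-point laws follows \citet{hoeffding1955}.
\begin{lemma}\label{lem:three}
Let $k_1,k_0$ be bounded functions on $\R$ with $k_1-k_0$ nondecreasing, and let $p,q\in[0,1]$. If $Z_1,Z_0$ are independent and $\P(Z_1\le Z_0)\ge q$, then $p\,\E k_1(Z_1)+(1-p)\E k_0(Z_0)$ is at most the supremum of
\begin{equation}\label{eq:three}
p\{ak_1(y)+(1-a)k_1(y_1)\}+(1-p)\{bk_0(y)+(1-b)k_0(y_0)\}
\end{equation}
over $y,y_1,y_0\in\R$ and $a,b\in[0,1]$ with $ab=q$.
\end{lemma}
\begin{proof}
Let $\ell_1=p(\sup k_1-k_1)$ and $\ell_0=(1-p)(\sup k_0-k_0)$. Let $\ell_*$ be the infimum of $a\ell_1(y)+b\ell_0(y)$ over $y\in\R$ and $a,b\in[0,1]$ with $ab=q$. Since $\ell_w\ge0$, we may relax this constraint to $ab\ge q$. The claim is that
\[\E\ell_1(Z_1)+\E\ell_0(Z_0)\ge\ell_*.\]
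It is trivial for $q=0$, so assume $q>0$.

Let $y\le y'$. As $k_1-k_0$ is nondecreasing, either $k_1(y')\ge k_1(y)$ or $k_0(y)\ge k_0(y')$. In both cases $a\ell_1(y)+b\ell_0(y')\ge\ell_*$ whenever $ab\ge q$. Hence replacing $\ell_1(y)$ by $\inf_{z\le y}\ell_1(z)$, and $\ell_0(y)$ by $\inf_{z\ge y}\ell_0(z)$, lowers both functions without changing $\ell_*$. So we may assume that $\ell_1$ is nonincreasing and $\ell_0$ is nondecreasing.

Fix the law of $Z_0$. The mean of a bounded random vector lies in the convex hull of its range. So some finitely supported law for $Z_1$ gives the same values of $\E\ell_1(Z_1)$ and $\P(Z_1\le Z_0)$. On that support, minimizing the former while fixing the latter is a linear program with two equality constraints, which has a solution with at most two support points. Repeating this for $Z_0$, we may assume that each variable takes at most two values.

Consider the set of pairs of support points $(z_1,z_0)$ with $z_1\le z_0$. If it is a product $J_1\times J_0$, take $y=\max J_1$, $a=\P(Z_1\in J_1)$ and $b=\P(Z_0\in J_0)$. Then $ab\ge q$, and $\E\ell_1(Z_1)+\E\ell_0(Z_0)\ge a\ell_1(y)+b\ell_0(y)\ge\ell_*$.

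Otherwise the supports $\{z_1,z_1'\}$ and $\{z_0,z_0'\}$ satisfy $z_1\le z_0<z_1'\le z_0'$. Let $u=\P(Z_1=z_1)$ and $v=\P(Z_0=z_0')$, so that $u+v\ge q$. Let $c_1=\ell_1(z_0)-\ell_1(z_1')\ge0$ and $c_0=\ell_0(z_1')-\ell_0(z_0)\ge0$. By monotonicity,
\begin{align*}
\E\ell_1(Z_1)+\E\ell_0(Z_0)&\ge\ell_1(z_1')+\ell_0(z_0)+uc_1+vc_0\\
&\ge\ell_1(z_1')+\ell_0(z_0)+q\min\{c_1,c_0\}\\
&\ge\min\{q\ell_1(z_0)+\ell_0(z_0),\ \ell_1(z_1')+q\ell_0(z_1')\}\ge\ell_*.\qedhere
\end{align*}
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:conditional}}]
Let $q=1/2-t$. On $\{X=X'\}$ we have $r-r'=W-W'$, so this event contributes exactly $\beta_0$ to the last expression in \eqref{eq:beta}. Therefore
\begin{equation}\label{eq:offdiag}
\sigma^2(\beta-\beta_0)=\tfrac12\E\left[(r-r')s(Y,Y')I(X\ne X')\right].
\end{equation}
Given a marking rule $(a,b)$, let $N$ record whether a unit is marked, unmarked and treated, or unmarked and untreated. Then $M=\E[r\mid X,N]$.

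\emph{Step 1: upper bound.} Fix a model $F$ and $\eps>0$. Choose a finite partition of $\R^d$ such that the event $\mathcal E$ that $X$ and $X'$ lie in different cells satisfies $\P(\{X\ne X'\}\setminus\mathcal E)\le\eps$. This is possible along any refining sequence of finite partitions that separates points. Let
\[J(F)=\tfrac12\E[(r-r')s(Y,Y')I_{\mathcal E}].\]
Then \eqref{eq:offdiag} is at most $J(F)+\eps$.

We modify $F$ one cell at a time. With the model outside a cell $\mathcal C$ held fixed, $J$ equals a constant plus $\E[I(X\in\mathcal C)\{rA(Y)-B(Y)\}]$, where
\[A(y)=\E[s(y,Y')I(X'\notin\mathcal C)],\qquad B(y)=\E[r's(y,Y')I(X'\notin\mathcal C)].\]
For $x\in\mathcal C$, put $k_w=(w-\pi(x))A-B$. Then $k_1-k_0=A$ is nondecreasing. The cell has not yet been modified, so independent $Z_w\sim F_{w,x}$ satisfy $\P(Z_1\le Z_0)\ge q(x)$. Apply Lemma \ref{lem:three} with $p=\pi(x)$, choose parameters within $\eps$ of the supremum, and change the model at $x$ as follows. Marked units receive outcome $y$, and unmarked units with treatment $w$ receive $y_w$. This lowers $J$ by at most $\eps\,\P(X\in\mathcal C)$.

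The parameters can be chosen measurably in $x$. Indeed, the pairs with $ab=q$ are parametrized continuously by $\vartheta\in[-1,1]$ through $a-b=(1-q)\vartheta$. The supremum of \eqref{eq:three} is unchanged if $\vartheta$ is rational and $y,y_1,y_0$ lie in a countable set whose image under $(A,B)$ is dense in the range of $(A,B)$. Take the first $\eps$-optimal choice in an enumeration.

After all cells are modified, we have a marking rule with $ab=q$ and a model $F^*$ with $J(F^*)\ge J(F)-\eps$, in which $Y$ is a function of $(X,N)$. Conditioning on $(X,N,X',N')$,
\[J(F^*)=\tfrac12\E[(M-M')s(Y,Y')I_{\mathcal E}]\le\tfrac14\E[|M-M'|I(X\ne X')]\le\sigma^2\Gamma(q).\]
Letting $\eps\to0$ gives $\beta\le\beta_0+\Gamma(q)$.

\emph{Step 2: sharpness.} Fix $(a,b)$ with $ab=q$ and a Borel injection $\zeta:\R^d\to[0,1]$. For $\eta>0$, define a continuous model by
\[Y=M+\eta\zeta(X)+\eta^2(j+V).\]
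Here $j=0,1,2,3$ for unmarked controls, marked treated units, marked controls and unmarked treated units, respectively. The value \eqref{eq:M} lies in $[-\pi,1-\pi]$, so at each $x$ the four groups are ordered by $j$. A treated unit thus falls below a control unit with the same covariates exactly when both are marked. This has probability $q(x)$, so $\tau_x(1,0)=t(x)$.

As $\eta\to0$, on $\{X\ne X'\}$, $s(Y,Y')$ tends to $s(M,M')$ if $M\ne M'$, and to $s(\zeta(X),\zeta(X'))$ otherwise. The limit is a function of $(X,N,X',N')$. By dominated convergence and conditioning, \eqref{eq:offdiag} tends to $\frac14\E[|M-M'|I(X\ne X')]$. So the supremum of $\beta$ is $\beta_0+\Gamma(q)$. Replacing $Y$ by $-Y$ negates $t$, $\beta$ and $\beta_0$, which gives the infimum.

\emph{Step 3: intermediate values.} In a continuous model, add $\lambda\zeta(X)$ to the outcomes. This does not change $t$, and $\beta$ is continuous in $\lambda$. As $\lambda\to\infty$, \eqref{eq:offdiag} tends to $\frac12\E[(r-r')s(\zeta(X),\zeta(X'))]$, which is zero because $\E[r\mid X]=0$. So every value strictly between $\beta_0$ and either endpoint is attained.
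\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:log}}]
Write $a=a(X)$, $a'=a(X')$, and similarly for $b$. Within a stratum, a group containing fractions $(u,v)$ of the treated and control units has mass $\pi u+(1-\pi)v$ and total residual $\sigma^2(u-v)$. Hence two groups $(u,v)$ and $(u',v')$ contribute $\sigma^2|uv'-u'v|$ to $\E[|M-M'|\mid X,X']$. Summing over the groups $(a,b)$, $(1-a,0)$, $(0,1-b)$ and their primed versions,
\begin{align*}
\E[|M-M'|\mid X,X']&=\sigma^2\{|ab'-a'b|+(1-ab')+(1-a'b)\}\\
&=2\sigma^2\{1-\min(ab',a'b)\}.
\end{align*}
With $Q=1/2+t$, the lower endpoint in Theorem \ref{thm:conditional} is therefore
\begin{equation}\label{eq:lower}
-\tfrac12+\tfrac12\E[Q(X)I(X=X')]+\tfrac12\inf_{ab=Q}\E[\min(ab',a'b)].
\end{equation}
Let $L=\log(1/q)$. If $Q\ge q$, then $Z=\log a\in[-L,0]$ and $b\ge q/a$. Thus $\min(ab',a'b)\ge qe^{-|Z-Z'|}$, with equality if $Q\equiv q$.

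Let $\nu_*$ be the probability measure with mass $1/(2+L)$ at each endpoint of $[-L,0]$ and density $1/(2+L)$ in between. Direct integration gives $\int e^{-|z-z'|}\nu_*(dz')=2/(2+L)$ for all $z\in[-L,0]$. So if $Z$ has law $\nu$,
\[\E e^{-|Z-Z'|}=\frac2{2+L}+\iint e^{-|z-z'|}\,(\nu-\nu_*)(dz)\,(\nu-\nu_*)(dz')\ge\frac2{2+L},\]
because $e^{-|z|}$ is a characteristic function and hence positive definite. This proves the bound. If $X$ has no atoms, the middle term of \eqref{eq:lower} vanishes and we can choose $a$ so that $\log a(X)\sim\nu_*$. For $Q\equiv q$, \eqref{eq:lower} then equals the bound.
\end{proof}

\subsection{Proofs for general treatments}
Let $T_F(w,x;w',x')=\tau(F_{w,x},F_{w',x'})$. Both
\[\sigma^2\beta=\E[r\,T_F(W,X;W',X')]\quad\text{and}\quad\tau_\mu(w,w')=\iint T_F(w,x;w',x')\,\mu(dx)\mu(dx')\]
are linear in $T_F$. We use two operations that preserve continuity of models. \emph{Reflection}, $Y\mapsto-Y$, negates $T_F$. To \emph{stack} $F$ and $\td F$ with weights $p$ and $1-p$, map their outcomes onto $(0,1)$ and $(1,2)$ by increasing diffeomorphisms and mix with these weights. Comparisons across the two intervals cancel, so the result has $T=p^2T_F+(1-p)^2T_{\td F}$.

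Write $(\phi\otimes\alpha)(w,x)=\phi(w)\alpha(x)$. In the definition of $\cS$ we may take $f$ and $g$ with values in $(0,1)$. The class contains the constant $1$. It is closed under multiplication by $I(w\in A)$ (set $f=0$ off $A$) and by $I(x\in B)$ (set $g=1$ off $B$). By the layer-cake formula,
\begin{equation}\label{eq:layer}
|e_j((\phi\otimes\alpha)S)|\le\gamma_j\qquad\text{for }S\in\cS\text{ and }0\le\phi,\alpha\le1.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:general}}]
\emph{Step 1: upper bound.} Write $T=T_F$. Since $\tau$ is affine in each argument,
\[(4\tau_{\{x,x'\}}-\tau_x-\tau_{x'})(w,w')=T(w,x;w',x')+T(w,x';w',x).\]
Hence, with further independent copies $X''$ and $X'''$,
\[\sigma^2(\beta^\dagger-\beta)=\E[r\,T(W,X';W',X)]-\E[r\,T(W,X'';W',X''')].\]
For fixed $(w',x')$, the quantile representation shows that $(w,x)\mapsto\tau(F_{w,x'},F_{w',x})$ is an average of functions $s(f(w),g(x))$. Each of these is half the difference of two members of $\cS$, so $|e_j|\le\gamma_j$ on any such average.

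Conditioning on $(W',X')$, we can therefore replace the last argument $X$ of $T$ by $X'''$ at a cost of at most $\gamma_1$. The factor $r$ can then be replaced by $\E[r\mid W]$ at no cost. Conditioning on $(W,X''')$ and arguing in the same way with the pair $(W',X')$, we can replace $X'$ by $X''$ at a cost of at most $\kappa\gamma_0$. Thus $|\beta-\beta^\dagger|\le\delta$. As $\beta^\dagger$ is a function of $\boldsymbol\tau$, we get $\Delta\le\delta$.

\emph{Step 2: two models with the same rank-ATEs.} Fix $f,g$ with values in $(0,1)$, a function $\phi:\mathcal W\to[1/2,1]$, and $\eta\in(0,1)$. Let
\[S(w,x)=\P\left(f(w)+\eta V>g(x)+\eta+\eta V'\right).\]
In model $F^1$, the outcome is $\eta V$ plus a location that equals $f(w)$, $g(x)+\eta$ or $4$, with probabilities $1/2$, $\phi(w)/2$ and $(1-\phi(w))/2$. Model $\td F^1$ is the same with $f(w)-2$ in place of $f(w)$. Only comparisons between the first and second locations are affected, so
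\begin{equation}\label{eq:T1}
T_{F^1}-T_{\td F^1}=\tfrac14\{\phi(w')S(w,x')-\phi(w)S(w',x)\}.
\end{equation}
For $u,v\in[1/2,1]$, let $H_{u,v}=(1-u)\cU_0+(u+v-1)\cU_1+(1-v)\cU_2$. Expanding gives $\tau(H_{u,v},H_{u',v'})=(uv'-vu')/2$. Let $F^2_{w,x}=H_{(1+S(w,x))/2,\,\phi(w)}$ and $\td F^2_{w,x}=H_{1/2,\,\phi(w)}$. Then
\begin{equation}\label{eq:T2}
T_{F^2}-T_{\td F^2}=\tfrac14\{\phi(w')S(w,x)-\phi(w)S(w',x')\}.
\end{equation}
Stack $F^2$ with $\td F^1$, and $\td F^2$ with $F^1$, using equal weights. By \eqref{eq:T1} and \eqref{eq:T2}, the functions $T$ of the two resulting models differ by $K/16$, where
\[K(w,x;w',x')=\phi(w')\{S(w,x)-S(w,x')\}-\phi(w)\{S(w',x')-S(w',x)\}.\]
Since $K$ is anti-symmetric in $(x,x')$, these two continuous models have the same $\boldsymbol\tau$. Let $\Lambda=\sigma^2\Delta$ and $\mathcal L(\phi,S)=\E[rK(W,X;W',X')]$. By \eqref{eq:Delta},
\begin{equation}\label{eq:32}
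|\mathcal L(\phi,S)|\le32\Lambda.
\end{equation}
As $\eta\to0$, $S$ tends pointwise to $I(f(w)>g(x))$. So \eqref{eq:32} holds for all $S\in\cS$.

\emph{Step 3: lower bound.} Let $\alpha_j(x)=\E[r^jS(W,x)]$. Taking expectations of the four terms of $K$,
\begin{equation}\label{eq:L}
\mathcal L(\phi,S)=\E[\phi(W)]\,e_1(S)+e_1(\phi\otimes\alpha_0)-\E[r\phi(W)]\,e_0(S)-e_0(\phi\otimes\alpha_1).
\end{equation}
Note that $\E r=0$, and that $e_0$ vanishes on functions of $w$ alone or of $x$ alone. Taking $\phi=1$ gives
\[|e_1(S)+e_1(1\otimes\alpha_0)|\le32\Lambda,\qquad S\in\cS.\]
For $S=1\otimes I_B$ we have $\alpha_0=I_B$, so $|e_1(1\otimes I_B)|\le16\Lambda$. For general $S\in\cS$, the layer-cake formula then gives $|e_1(1\otimes\alpha_0)|\le16\Lambda$. Hence $\gamma_1\le48\Lambda$.

Next let $\psi(w)=1$ if $\E[r\mid W=w]>0$, and $\psi(w)=-1$ otherwise, so that $\E[r\psi(W)]=\kappa$. We have $\psi=2(\phi_+-\phi_-)$ with $\phi_\pm=(3\pm\psi)/4\in[1/2,1]$. Since $\mathcal L$ is linear in its first argument, $|\mathcal L(\psi,S)|\le128\Lambda$. By \eqref{eq:layer}, $|e_1(\psi\otimes\alpha_0)|\le2\gamma_1$. So \eqref{eq:L} yields
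\begin{equation}\label{eq:272}
|\kappa e_0(S)+e_0(\psi\otimes\alpha_1)|\le128\Lambda+3\gamma_1\le272\Lambda,\qquad S\in\cS.
\end{equation}
For $S=I(\psi=1)\otimes I_B$, we have $\alpha_1=(\kappa/2)I_B$ and $e_0(S)=e_0(\psi\otimes I_B)/2$. Thus $\kappa|e_0(\psi\otimes I_B)|\le272\Lambda$ for every $B$. For general $S\in\cS$, the function $\alpha_1+\kappa/2$ takes values in $[0,\kappa]$, so the layer-cake formula gives $|e_0(\psi\otimes\alpha_1)|\le272\Lambda$. By \eqref{eq:272}, $\kappa\gamma_0\le544\Lambda$. Altogether $\sigma^2\delta\le592\Lambda$, which proves (a).

\emph{Step 4: part (b).} If $W$ is independent of $X$, then $r$ is a function of $W$, so $\gamma_0=\gamma_1=0$. Then $\beta^\dagger=\beta$, which equals \eqref{eq:lei} by Example \ref{ex:random}. Conversely, let $\delta=0$. Since $\gamma_1=0$,
\[\E[r\,I(W\in A,X\in B)]=\E[r\,I(W\in A)]\,\P(X\in B)\quad\text{for all }A,B.\]
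If $\kappa=0$, the right-hand side vanishes, which forces $r=0$ and contradicts $\sigma^2>0$. So $\kappa>0$ and $\gamma_0=0$. Applying this to rectangles gives independence.

\emph{Step 5: part (c).} We have $\sigma^2=\E[\E[r\mid W]\{h(W)-1/2\}]\le\kappa/2$, so $\delta\ge2\gamma_0$. For the other direction, let $m(X)=\E[h(W)\mid X]\in[0,1]$ and $\chi(w)=\E[S(w,X)]$. Substituting $r=h(W)-m(X)$ gives
\[e_1(S)=e_0((h\otimes1)S)-e_0((1\otimes m)S)-e_0(h\otimes\alpha_0)+e_0(\chi\otimes m).\]
By \eqref{eq:layer}, $\gamma_1\le4\gamma_0$. As $\kappa\le1$, we get $\delta\le5\gamma_0/\sigma^2$. Now apply (a).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:converse}}]
By Theorem \ref{thm:general}, $\delta>0$. Steps 2 and 3 of its proof use only continuous models, so there are continuous $F,\td F$ with the same $\boldsymbol\tau$ and $\beta(F)<\beta(\td F)$. Stack $F$ and the reflection of $\td F$ with equal weights. The result has $\boldsymbol\tau=0$ and $\beta<0$. Stack it with the model in which $Y(w)\sim N(w,1)$ at every $x$, giving the latter a small positive weight. Then $\tau_\mu(w,w')>0$ for all $\mu$ and $w>w'$, and $\beta$ remains negative.
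\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:policy}}]
Let $\td W$ be a copy of $W$ that is conditionally independent of it given $X$, and let $D_z=I(h(W)>z)-I(h(\td W)>z)$. Then $r_z=\E[D_z\mid W,X]$ and $\int|D_z|\,dz=|h(W)-h(\td W)|$. So $\int|r_z|\,dz$ is square integrable, which justifies the exchanges of integrals below. By Assumption \ref{as:linear}, $\int r_z\,dz=h(W)-\E[h(W)\mid X]=r$. Hence
\[\int\omega(z)\,dz=\sigma^2,\qquad\sigma^2\beta=\int\E[r_z\,s(Y,Y')]\,dz.\]
Moreover, $\omega(z)=\frac12\E[D_z\{h(W)-h(\td W)\}]\ge0$, with equality only if $r_z=0$ almost surely. By Assumption \ref{as:selection} and the anti-symmetry of $s$,
\[\tau(G_{z,\eps},G_{z,\eps'})=\E[(1+\eps r_z)(1+\eps'r_z')\,s(Y,Y')]=(\eps-\eps')\,\E[r_z\,s(Y,Y')].\]
Finally, $m_{z,\eps}-m_{z,\eps'}=(\eps-\eps')\,\omega(z)$. Combining these identities with Lemma \ref{lem:limit} proves the theorem.
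\end{proof}

\end{document}
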